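\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\claimdone}[1]{\hfill$\dashv_{\text{\scriptsize Claim #1}}$}

\title{Definable envelopes and derived length in NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{03C45, 03C60, 20F16}
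\keywords{NIP groups, definable envelopes, solvable groups, valued modules}

\begin{document}

\begin{abstract}
De Aldama proved that a solvable normal subgroup of an NIP group is contained in a definable subgroup of the same derived length, after passing to an elementary extension. We show that normality cannot be omitted. There is a metabelian counterexample in the theory of $\Q_p$. Moreover, for every $d\geq 1$, we construct an NIP group with a finitely generated subgroup of derived length $d$ all of whose definable envelopes have derived length $2d-1$. The construction rests on an NIP preservation theorem for valued modules over the group algebra of a definable solvable group.
\end{abstract}

\maketitle

\section{Introduction}

The subgroups that arise in a group-theoretic argument are seldom definable. In a stable group this causes little trouble, because every nilpotent or solvable subgroup is contained in a definable subgroup of the same class or derived length (see \cite{Po}). Such ``definable envelopes'' allow model-theoretic methods to be applied to abstract subgroups. They have therefore been sought under weaker assumptions, including the chain condition on centralizers \cite{AB}, simplicity \cite{MiS}, and $\mathrm{NTP}_2$ \cite{HO}.

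For groups definable in NIP theories, envelopes are found in an elementary extension. Shelah \cite{Sh} proved that abelian subgroups have abelian envelopes, and de Aldama \cite{dA} proved that nilpotent subgroups have nilpotent envelopes of the same class. De Aldama also proved that a solvable subgroup has an envelope of the same derived length, \emph{provided that it is normal in the ambient group}. A normality assumption appears again in the work of Hempel and Onshuus \cite{HO}. Milliet \cite{MiV} treats arbitrary solvable subgroups, but obtains a weaker conclusion: the subgroup lies in a definable \emph{set} which generates a group of the same derived length. This leaves the question of whether de Aldama's theorem holds without normality. We show here that it does not, and that the increase in derived length can be arbitrarily large.

Let us fix the terminology. Structures may be many-sorted, and definable sets may involve parameters and imaginaries. Suppose $G$ is a group definable in a structure $M$, and $S\leq G(M)$. An \emph{envelope} of $S$ is a definable subgroup of $G(M')$ containing $S$, where $M'$ is any elementary extension of $M$.

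\begin{theorem}\label{thm:main}$~$
\begin{enumerate}[$(a)$]
\item \textnormal{(Valued fields)} Let $T$ be the theory of a field with a nontrivial valuation of rank one. Then there are a definable group $G$, a model $M\models T$, and a $3$-generated metabelian subgroup of $G(M)$ with no metabelian envelope.
\vspace{3pt}
\item \textnormal{(Arbitrary derived length)} There is an NIP structure $M$ in which, for every $d\geq 1$, there are a definable torsion-free solvable group $G_d$ and a finitely generated subgroup $S_d\leq G_d(M)$ with the following properties.
\begin{enumerate}[$(i)$]
\item $S_d$ has derived length $d$.
\item Every envelope of $S_d$ has derived length $2d-1$.
\item More generally, suppose $M'\succeq M$ and $H\leq G_d(M')$ is definable, with $H\cap S_d$ of finite index in $S_d$. Then $H\cap G_d(M)$ has derived length $2d-1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
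Part $(a)$ applies to $\Q_p$ and to algebraically closed valued fields, whose theories are NIP (see \cite[Appendix A]{Si}). Part $(b)(iii)$ rules out two natural ways of weakening the question. One is to require only that a finite-index subgroup of $S_d$ be covered, and the other is to measure only the trace of the envelope on the original model. The ambient language is also irrelevant. Indeed, the pure group $G_d(M)$ is NIP, and each of its elementary extensions embeds elementarily over $G_d(M)$ into some $G_d(M')$.
\end{remark}

\begin{remark}
We do not settle the weaker question of whether a solvable subgroup of an NIP group always has a solvable envelope of \emph{some} derived length. Our ambient groups are themselves solvable. Theorem \ref{thm:main} shows that a positive answer to that question would have to allow the derived length to rise from $d$ to at least $2d-1$.
\end{remark}

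Here is an outline of the paper, together with the origins of the methods. Section \ref{sec:pre} collects facts on NIP, group algebras, and Heisenberg groups.

Section \ref{sec:VF} proves Theorem \ref{thm:main}$(a)$. We use a Heisenberg group whose center has been factored by the valuation ring. (Groups of class two built from valued fields in a similar way appear in work of Simonetta \cite{Sim}.) Elements of the two coordinate axes commute exactly when the sum of their valuations is nonnegative. We take two elements of infinite valuation, and an automorphism $t$ that shifts valuations by a finite amount. All conjugates of the two elements under powers of $t$ then commute. However, a definable group containing $t$ also contains infinite shifts, and these destroy the commutation.

To repeat this argument, we need the group already constructed to act faithfully on both axes of a new Heisenberg group. For these axes we use vector spaces over the division ring of fractions of its group algebra. Such division rings were used in the model theory of solvable groups by Chapuis \cite{Ch}, and they underlie the stable solvable groups of Myasnikov and Romanovskii \cite{MR}. Our spaces must also carry a valuation, and the acting group is unstable. In Section \ref{sec:NIP} we prove that adding such a space preserves NIP (Theorem \ref{thm:NIP}). The argument follows the familiar division into residual and immediate extensions used in transfer theorems for valued fields (see \cite{De} and \cite[Appendix A]{Si}), although here the division ring of scalars is not definable. The induction is carried out in Section \ref{sec:main}, where we prove Theorem \ref{thm:main}$(b)$.

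\section{Preliminaries}\label{sec:pre}

\subsection{NIP formulas}

A formula $\phi(x;y)$ is \emph{NIP} if the family of sets defined by its instances has finite VC-dimension, and a structure is NIP if all formulas are. This condition is symmetric in $x$ and $y$. The following can be found in \cite[Section 2.1]{Si}.

\begin{fact}\label{fact:NIP}
Work in a sufficiently saturated structure.
\begin{enumerate}[$(a)$]
\item If $\phi(x;y)$ is NIP and $(u_i)_{i\in I}$ is indiscernible then, for any $b$, the truth value of $\phi(u_i;b)$ alternates only finitely often.
\item If $\phi(x;y)$ is not NIP, then there are $b$ and an indiscernible sequence $(u_i)_{i<\omega_1}$ such that $\phi(u_i;b)$ holds if and only if $i$ is even.
\item The structure is NIP if every formula $\phi(x;y)$, with $y$ a single variable, is NIP.
\end{enumerate}
\end{fact}

\subsection{Group algebras and valuations}\label{sec:ore}

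The first assertion below is due to Kropholler, Linnell, and Moody \cite{KLM}. The second then follows from amenability \cite{Ta}.

\begin{fact}\label{fact:ore}
Let $k$ be a field and let $\Delta$ be a torsion-free solvable group. Then the group algebra $k\Delta$ is a domain, and it satisfies the left and right Ore conditions.
\end{fact}

So $k\Delta$ has a division ring of fractions $D$, and we use its standard properties freely. Finitely many elements of $D$ have a common left denominator, and also a common right denominator. An embedding of $k\Delta$ in a division ring extends to $D$. A left $k\Delta$-module on which all nonzero elements act bijectively is a left $D$-vector space. Finally, a torsion-free left $k\Delta$-module $Y$ embeds in $D\otimes_{k\Delta}Y$.

Suppose $\nu\colon\Delta\to\Lambda$ is a homomorphism to an ordered abelian group. For $p\in k\Delta$, let $v(p)$ be the least value of $\nu$ on the support of $p$, with $v(0)=\infty$. Since $k\Delta$ is a domain, the lowest homogeneous components of two nonzero elements have nonzero product. So $v(pq)=v(p)+v(q)$, and $v$ extends to a valuation on $D$.

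\begin{definition}
A \textbf{valued $D$-space} is a left $D$-vector space $W$ with a map $v\colon W\to\Lambda\cup\{\infty\}$ such that $v(w)=\infty$ exactly when $w=0$, and
\[
v(w+w')\geq\min\{v(w),v(w')\},\qquad v(\alpha w)=v(\alpha)+v(w)
\]
for all $w,w'\in W$ and $\alpha\in D$.
\end{definition}

\subsection{Heisenberg groups}\label{sec:heis}

We write $[g,h]=ghg^{-1}h^{-1}$. The derived series of a group $H$ is $H=H^{(0)}\geq H^{(1)}\geq\cdots$, and $\dl(H)$ is its derived length.

\begin{definition}
Let $\beta\colon W_1\times W_2\to Y$ be a bi-additive map of abelian groups. Then $\Heis(\beta)$ is the group on $W_1\times W_2\times Y$ with multiplication
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\beta(x,y')).
\]
\end{definition}

This group is nilpotent of class at most two. The elements $(x,0,0)$ and $(0,y,0)$ commute if and only if $\beta(x,y)=0$.

Suppose a group $\Delta$ acts on $W_1$, $W_2$, and $Y$, and that $\beta$ is equivariant. Then $\Delta$ acts coordinatewise on $\Heis(\beta)$, and $\dl(\Heis(\beta)\rtimes\Delta)\leq\dl(\Delta)+2$. For $g\in\Delta$ we have
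\begin{equation}\label{eq:comm}
[g,(x,0,0)]=(gx-x,0,0)\quad\text{and}\quad[g,(0,y,0)]=(0,gy-y,0).
\end{equation}

\section{Metabelian groups and valued fields}\label{sec:VF}

Let $(K,v)$ be a valued field with valuation ring $\cO$. Define $\beta\colon K\times K\to K/\cO$ by $\beta(x,y)=xy+\cO$. Set $G(K)=\Heis(\beta)\rtimes K^\times$, where
\[
\lambda\cdot(x,y,z)=(\lambda x,\lambda^{-1}y,z).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}$(a)$]
Let $K_0\models T$ have archimedean value group, and fix a nonzero $\pi\in K_0$ with $v(\pi)>0$. Choose $K\succeq K_0$ such that the ideal
\[
I=\{x\in K:v(x)>nv(\pi)\text{ for all }n\in\N\}
\]
of $\cO$ contains some $\epsilon\neq0$. Let $S\leq G(K)$ be generated by $a=(\epsilon,0,0)$, $b=(0,\epsilon,0)$, and $\pi\in K^\times$. Since $\beta$ vanishes on $I\times I$ and $\pi I=I$, the set $A=I\times I\times\{0\}$ is an abelian subgroup normalized by $\pi$. So $S\leq A\rtimes\langle\pi\rangle$ is metabelian.

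Now suppose $K'\succeq K$ and $H\leq G(K')$ is an envelope of $S$. Any subgroup of $K_0^\times$ containing $\pi$ has elements of valuation below any given value. For a fixed definable family of subgroups this is a first-order statement, and so it applies to $H\cap (K')^\times$. Thus we may choose $\lambda$ in this intersection with $v(\lambda)\leq -2v(\epsilon)$.

We have $(\lambda\epsilon,0,0)=\lambda a\lambda^{-1}\in H$. Taking commutators with $\pi$, and using \eqref{eq:comm}, we see that $H^{(1)}$ contains $(x,0,0)$ and $(0,y,0)$, where
\[
x=(\pi-1)\lambda\epsilon\quad\text{and}\quad y=(\pi^{-1}-1)\epsilon.
\]
But $v(xy)=v(\lambda)+2v(\epsilon)-v(\pi)<0$. So $\beta(x,y)\neq0$, and $H^{(1)}$ is not abelian.
\end{proof}

\section{Valued modules and NIP}\label{sec:NIP}

Throughout this section, $B$ is an NIP structure in a countable language $\cL$. We fix a field $k$ and a torsion-free solvable group $\Delta$, both $\emptyset$-definable in $B$. Let $D$ be the division ring of fractions of $k\Delta$.

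\subsection{A preservation theorem}

Fix also an ordered abelian group $\Lambda$, a homomorphism $\nu\colon\Delta\to\Lambda$, and a set $X$, all $\emptyset$-definable in $B$. We regard $k$, $\Delta$, $X$, and $\Lambda\cup\{\infty\}$ as sorts of $B$.

Let $W$ be a valued $D$-space and let $f\colon X\to W$ be a function. We write $(B,W)$ for the expansion of $B$ by the sort $W$, together with its additive group structure, the actions $k\times W\to W$ and $\Delta\times W\to W$, and the maps $v$ and $f$.

An element of $k\Delta$ whose support has size at most $r$ is coded by a tuple in $k^r\times\Delta^r$, and its valuation and action on $W$ are definable from the code. So, for each $r$, it is a first-order statement that every nonzero such $p$ acts bijectively on $W$, with $v(pw)=v(p)+v(w)$. Now let $(B^*,W^*)\succeq(B,W)$. The group $\Delta(B^*)$ is torsion-free and solvable, and so its group algebra over $k(B^*)$ has a division ring of fractions $D^*$. By the previous remarks, $W^*$ is a valued $D^*$-space. In an elementary extension, linear algebra is always understood over $D^*$.

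Given a finite tuple $\wbar$ from $W^*$, let $\Sp(\wbar)$ be the subspace spanned by $\wbar$ and the image of $f$. Let $\Sp_r(\wbar)$ be the set of $e\in W^*$ satisfying an equation
\begin{equation}\label{eq:span}
pe=\sum_i p_iw_i+\sum_{j=1}^s q_jf(a_j),
\end{equation}
where $s\leq r$, each $a_j\in X(B^*)$, and $p\neq0$, $p_i$, $q_j$ are elements of the group algebra with supports of size at most $r$. Then $\Sp_r(\wbar)$ is definable uniformly in $\wbar$. Clearing denominators shows that $\Sp(\wbar)=\bigcup_r\Sp_r(\wbar)$.

\begin{theorem}\label{thm:NIP}
Assume the following.
\begin{enumerate}[$(i)$]
\item For each $r$, the function $(\bar c,\bar g,\bar a)\mapsto v(\sum_{i=1}^r c_ig_if(a_i))$ on $k^r\times\Delta^r\times X^r$ is $\emptyset$-definable in $B$.
\item For any vector $y$ and finite tuple of vectors $\wbar$ in an elementary extension of $(B,W)$, the set $\{v(y-e):e\in\Sp(\wbar)\}$ has a countable cofinal subset.
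\item In $(B,W)$, for any finite tuple $\wbar$ and $\gamma\in\Lambda$, there is $z\in W$ such that $v(z)=\gamma$ and $v(z-e)\leq\gamma$ for all $e\in\Sp(\wbar)$.
\end{enumerate}
Then $(B,W)$ is NIP.
\end{theorem}

\begin{proof}
Work in a monster model $(B^*,W^*)$, chosen so that its $\cL$-reduct $B^*$ is also strongly $\aleph_1$-homogeneous. Note that $(iii)$ holds in this model as well: it transfers for each $\Sp_r$, and then saturation applies.

Each $\sigma\in\Aut(B^*)$ induces an automorphism of $D^*$. By a \emph{$\sigma$-isometry} we mean an additive bijection $h\colon F\to F'$, between subspaces of the form $\Sp(\wbar)$, such that
\[
h(\alpha e)=\sigma(\alpha)h(e),\qquad v(h(e))=\sigma(v(e)),\qquad h(f(a))=f(\sigma(a))
\]
for all $\alpha\in D^*$, $e\in F$, and $a\in X(B^*)$. By $(i)$, after clearing denominators, the rule $\sum \alpha_if(a_i)\mapsto\sum\sigma(\alpha_i)f(\sigma(a_i))$ gives a well-defined $\sigma$-isometry from $\Sp(\emptyset)$ to itself.

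Suppose $h\colon F\to F'$ is a $\sigma$-isometry, and $y,y'\in W^*$ satisfy
\begin{equation}\label{eq:ext}
v(y'-h(e))=\sigma(v(y-e))\quad\text{for all }e\in F.
\end{equation}
Then $h$ extends to a $\sigma$-isometry $F+D^*y\to F'+D^*y'$ sending $y$ to $y'$. Indeed, if $y\in F$ then \eqref{eq:ext} gives $y'=h(y)$. Otherwise $y'\notin F'$, and we use the identity $v(\alpha y+e)=v(\alpha)+v(y+\alpha^{-1}e)$ for $\alpha\neq0$.\medskip

\noindent\emph{Claim 1}: If $h$ is a $\sigma$-isometry, then $\sigma\cup h$ is an elementary map.

\noindent\emph{Proof}: For fixed $\sigma$, the maps $\sigma\cup h$ are isomorphisms between substructures. We show that they form a back-and-forth system. The inverse of a $\sigma$-isometry is a $\sigma^{-1}$-isometry. So it suffices, given $h\colon F\to F'$ and $y\notin F$, to find $y'$ satisfying \eqref{eq:ext}.

Suppose first that $\{v(y-e):e\in F\}$ has a largest element $\gamma=v(y-e_0)$. Then $v(y-e)=\min\{\gamma,v(e_0-e)\}$ for all $e\in F$. Apply $(iii)$ to $F'$ and $\sigma(\gamma)$ to obtain $z$. Then $v(z+e')=\min\{\sigma(\gamma),v(e')\}$ for all $e'\in F'$, and so $y'=h(e_0)+z$ is as required.

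Otherwise, $(ii)$ provides $e_n\in F$ such that the values $\gamma_n=v(y-e_n)$ are strictly increasing and cofinal in this set. For $m>n$ we have $v(e_m-e_n)=\gamma_n$, and thus $v(h(e_m)-h(e_n))=\sigma(\gamma_n)$. By saturation there is $y'$ with $v(y'-h(e_n))=\sigma(\gamma_n)$ for all $n$. Given $e\in F$, choose $n$ with $v(y-e)<\gamma_n$. Then $v(e_n-e)=v(y-e)<\gamma_n$, and so
\[
v(y'-h(e))=v(h(e_n)-h(e))=\sigma(v(y-e)).
\]
This proves \eqref{eq:ext}.\claimdone{1}\medskip

Given a subspace $F$ and $y\in W^*$, call a sequence $(e_n)_{n<\omega}$ in $F$ an \emph{approximation of $y$ in $F$} if the values $\gamma_n=v(y-e_n)$ are cofinal in $\{v(y-e):e\in F\}$. We allow repetitions and the value $\infty$. By $(ii)$, approximations exist whenever $F$ is spanned by countably many vectors and the image of $f$. For such a sequence,
\begin{equation}\label{eq:approx}
v(y-e)=\max_n\,\min\{\gamma_n,v(e_n-e)\}\quad\text{for all }e\in F.
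\end{equation}
Indeed, each term on the right is at most $v(y-e)$ by the ultrametric inequality, and equality holds as soon as $\gamma_n\geq v(y-e)$.\medskip

\noindent\emph{Claim 2}: For each finite tuple $\wbar$ from $W^*$ there is a countable set $C\subset B^*$ such that, for any $\sigma\in\Aut(B^*/C)$, some $\sigma$-isometry of $\Sp(\wbar)$ onto itself fixes $\wbar$.

\noindent\emph{Proof}: We argue by induction on the length of $\wbar$. The empty tuple was treated above. Suppose $C$ works for $\wbar$, and fix $y\in W^*$. Let $(e_n)$ be an approximation of $y$ in $\Sp(\wbar)$, and choose an equation \eqref{eq:span} for each $e_n$. Add to $C$ the values $\gamma_n$ and all elements of $B^*$ occurring in these equations.

Suppose $\sigma$ fixes the enlarged set, and let $h$ be a $\sigma$-isometry of $\Sp(\wbar)$ fixing $\wbar$. Then $h$ fixes each $e_n$, and so $v(e_n-h(e))=\sigma(v(e_n-e))$ for all $e\in\Sp(\wbar)$. Since $\sigma$ preserves the order and fixes each $\gamma_n$, equation \eqref{eq:approx} gives \eqref{eq:ext} with $y'=y$. So $h$ extends to $\Sp(\wbar,y)$, fixing $y$.\claimdone{2}\medskip

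\noindent\emph{Claim 3}: If $\bar b$ is a tuple of variables from the sorts of $B$, then every formula $\phi(x;\bar b)$ of the expanded language is NIP.

\noindent\emph{Proof}: Fix a tuple $u$ from the monster model. By Claims 1 and 2, the set $\phi(u;B^*)$ is invariant under $\Aut(B^*/C)$ for some countable $C$. By homogeneity of $B^*$, membership in this set depends only on the $\cL$-type over $C$. So the set is $\cL(C)$-definable, by compactness. By compactness again, there are finitely many $\cL$-formulas such that every set $\phi(u;B^*)$ is defined by an instance of one of them. These formulas are NIP, and a finite union of families of finite VC-dimension has finite VC-dimension.\claimdone{3}\medskip

Suppose now that $(B,W)$ is not NIP. By Fact \ref{fact:NIP} and Claim 3, there are a formula $\phi$, a single vector $y\in W^*$, and an indiscernible sequence of finite tuples $(u_i)_{i<\omega_1}$ such that $\phi(u_i;y)$ holds if and only if $i$ is even. Let $E_i=\Sp(\wbar_i)$, where $\wbar_i$ lists the coordinates of $u_i$ that lie in $W^*$. Set
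\[
F_0=\sum_{i<\omega}E_i\quad\text{and}\quad F_1=\sum_{i<\omega_1}E_i.
\]

\noindent\emph{Case 1}: There is $y'\in F_1$ such that $v(y-y')>v(y-e)$ for all $e\in F_0$.

Then $v(y'-e)=v(y-e)$ for all $e\in F_0$. So, for $i<\omega$, the identity on $E_i$ extends to an $\mathrm{id}$-isometry sending $y$ to $y'$. By Claim 1, for $i<\omega$, $\phi(u_i;y')$ holds if and only if $i$ is even.

By \eqref{eq:span}, $y'$ is definable from a finite tuple $\bar b$ in $B^*$ and a tuple $u_J=(u_j)_{j\in J}$, where $J\subset\omega_1$ is finite. So $\phi(u_i;y')$ is equivalent to $\theta(u_i,u_J;\bar b)$ for a fixed formula $\theta$. If $n<\omega$ exceeds all finite elements of $J$, then $(u_i,u_J)_{n\leq i<\omega}$ is indiscernible. This contradicts Claim 3 and Fact \ref{fact:NIP}$(a)$.\medskip

\noindent\emph{Case 2}: There is no such $y'$.

Let $(e_n)$ be an approximation of $y$ in $F_0$. In this case it is also an approximation of $y$ in $F_1$. Choose a countable $C\subset B^*$, containing each $\gamma_n$, such that each $e_n$ is definable over $A=C\cup\{u_i:i<\omega\}$.

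The sequence $(u_i)_{\omega\leq i<\omega_1}$ is indiscernible over $\{u_i:i<\omega\}$. So, by Claim 3 and Fact \ref{fact:NIP}$(a)$, each formula over $A$ has an eventually constant truth value along it. There are only countably many such formulas. Thus, for some $i$, there is an automorphism $\tau$ of $(B^*,W^*)$ which fixes $A$ and sends $u_i$ to $u_{i+1}$.

Let $\sigma$ and $h$ be the restrictions of $\tau$ to $B^*$ and $E_i$. Then $h\colon E_i\to E_{i+1}$ is a $\sigma$-isometry. Since $\tau$ fixes each $e_n$, we have $v(e_n-h(e))=\sigma(v(e_n-e))$ for all $e\in E_i$. Both $e$ and $h(e)$ lie in $F_1$, and $\sigma$ fixes each $\gamma_n$. So \eqref{eq:approx} gives \eqref{eq:ext} with $y'=y$. By Claim 1, $(u_i,y)$ and $(u_{i+1},y)$ have the same type, which is a contradiction.
\end{proof}

\subsection{Two applications}

We first consider the trivial valuation.

\begin{corollary}\label{cor:trivial}
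Let $Y$ be a left $D$-vector space, and let $f\colon X\to Y$ be a function on an $\emptyset$-definable set in $B$. Suppose that the span of $f(X)$ has infinite codimension and that, for each $r$, the relation $\sum_{i=1}^rc_ig_if(a_i)=0$ on $k^r\times\Delta^r\times X^r$ is $\emptyset$-definable in $B$. Then $(B,Y)$ is NIP.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:NIP} with $\Lambda=\{0\}$. Condition $(i)$ is assumed, and $(ii)$ holds because $v$ takes only two values. For $(iii)$, take any $z\notin\Sp(\wbar)$.
\end{proof}

For the second application, suppose that $(\Z,+,<,1)$ is a sort of $B$ and that $\Delta=\Gamma\times\Z$, where $\Gamma$ is $\emptyset$-definable. We write the elements of $\Delta$ as $gt^n$, with $g\in\Gamma$ and $n\in\Z$, and we set $\nu(gt^n)=n$. Let $D^{(\omega)}$ be the direct sum of countably many copies of $D$, valued by the least valuation of a coordinate. Here $f$ plays no role, and we take it to be identically zero.

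\begin{corollary}\label{cor:valued}
In this situation, $(B,D^{(\omega)})$ is NIP.
\end{corollary}
\begin{proof}
Let $W=D^{(\omega)}$. Condition $(i)$ of Theorem \ref{thm:NIP} is trivial. For $(iii)$, choose a coordinate on which $\wbar$ vanishes, and let $z$ be $t^\gamma$ times the corresponding basis vector. Condition $(ii)$ will follow from the next claim. Call a tuple from $k\Delta$ \emph{$r$-short} if it is nonzero and each entry has support of size at most $r$.\medskip

\noindent\emph{Claim}: Fix $w_0,\ldots,w_m\in W$ and $r\geq 1$. Suppose $\sum p_iw_i\neq0$ for every $r$-short $\bar p$. Then there is $c\in\Z$ such that $v(\sum p_iw_i)\leq c+\min_iv(p_i)$ for every $r$-short $\bar p$.

\noindent\emph{Proof}: Right multiplication by a nonzero element of $k\Delta$ is an injective left-linear map on $W$, which shifts $v$ by a constant. So we may assume that all coordinates of the $w_i$ lie in $k\Delta$, with exponents of $t$ in some interval $[0,L]$. Set $c=(m+1)rL$.

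Suppose $\bar p$ is $r$-short and violates the inequality. After multiplying by a power of $t$, we may assume $\min_iv(p_i)=0$. At most $(m+1)r$ exponents of $t$ occur in $\bar p$, and the least is $0$. Let $j$ be the least occurring exponent such that none occurs in $(j,j+L]$. Then $j+L\leq c$.

Let $p'_i$ be the sum of the terms of $p_i$ with exponent at most $j$, so that $\bar p'$ is $r$-short. All exponents in $\sum p'_iw_i$ are at most $j+L$, while all exponents in $\sum(p_i-p'_i)w_i$ exceed $j+L$. Since $v(\sum p_iw_i)>c$, we get $\sum p_i'w_i=0$, which is a contradiction.\claimdone{}\medskip

For fixed $m$ and $r$, the claim is a first-order sentence. Now work in an elementary extension, and fix $y$ and $\wbar$. If $y\in\Sp(\wbar)$ then the set in $(ii)$ has largest element $\infty$. Otherwise, after passing to a subtuple of $\wbar$ with the same span, we may assume that $(y,\wbar)$ is linearly independent.

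Fix $r$, and let $c$ be given by the claim for $(y,\wbar)$. If $e\in\Sp_r(\wbar)$ is witnessed by $pe=\sum p_iw_i$, then
\[
v(y-e)=v\Big(py-\sum p_iw_i\Big)-v(p)\leq c.
\]
So $\{v(y-e):e\in\Sp_r(\wbar)\}$ is a nonempty definable set of values which is bounded above. It has a largest element, since the corresponding statement holds for all subsets of $\Z$. As $r$ varies, these largest elements form the cofinal set required in $(ii)$.
\end{proof}

\section{Envelopes of large derived length}\label{sec:main}

\subsection{A truncated pairing}

We keep the setting of Corollary \ref{cor:valued}, and write $W=D^{(\omega)}$. The map $K\times K\to K/\cO$ from Section \ref{sec:VF} will be replaced by the following pairing.

\begin{proposition}\label{prop:pair}
There are a left $D$-vector space $Y$ and a $k$-bilinear map $\beta\colon W\times W\to Y$ with the following properties.
\begin{enumerate}[$(a)$]
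\item $\beta(gt^nx,gt^{-n}y)=gt^n\beta(x,y)$ for all $g\in\Gamma$, $n\in\Z$, and $x,y\in W$.
\item $\beta(x,y)=0$ if and only if $v(x)+v(y)>0$.
\item The expansion $(B,W,Y)$ of $(B,W)$ by the group $Y$, the actions of $k$ and $\Delta$ on $Y$, and the map $\beta$ is NIP.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R$ be the division ring of fractions of $k\Gamma$, and let $R((t))$ be the division ring of Laurent series in a central variable. The inclusion of $k\Delta=k\Gamma[t,t^{-1}]$ in $R((t))$ extends to $D$, and it identifies $v$ with the order of a series. Set $V=R^{(\omega)}$. Then each $x\in W$ has an expansion $\sum_ix_it^i$ with coefficients in $V$, and $v(x)$ is the least $i$ such that $x_i\neq0$. Moreover, $(gt^nx)_i=gx_{i-n}$.

Let
\[
Y_0=\bigoplus_{i+j\leq0}(V\otimes_kV)\,\xi_{i,j},
\]
where $i,j\in\Z$ and the symbols $\xi_{i,j}$ label the summands. We make $Y_0$ a $k\Delta$-module by setting
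\[
gt^n\cdot(a\otimes b)\xi_{i,j}=(ga\otimes gb)\xi_{i+n,j-n}.
\]
Define
\[
\beta(x,y)=\sum_{i+j\leq0}(x_i\otimes y_j)\xi_{i,j}.
\]
The sum is finite, since a nonzero term has $i\geq v(x)$ and $j\geq v(y)$. Part $(a)$ is immediate. If $v(x)+v(y)>0$ then all terms vanish, and otherwise the term indexed by $(v(x),v(y))$ does not. This gives $(b)$.\medskip

\noindent\emph{Claim 1}: $Y_0$ is a torsion-free $k\Delta$-module.

\noindent\emph{Proof}: An element of $Y_0$ can be written using finitely many vectors from $V$. Taking a common right denominator $s$ for their coordinates, we see that they lie in $V_0=(k\Gamma s^{-1})^{(\omega)}$. The space $V_0$ has a $k$-basis on which $\Gamma$ acts freely. Hence the submodule $\bigoplus(V_0\otimes_kV_0)\xi_{i,j}$ has a $k$-basis on which $\Delta$ acts freely. So every element of $Y_0$ lies in a free module over the domain $k\Delta$.\claimdone{1}\medskip

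\noindent\emph{Claim 2}: For each $r$, the relation $\sum_{l=1}^r\beta(x^l,y^l)=0$ on tuples $(x^l,y^l)_{l\leq r}$ is $\emptyset$-definable in $(B,W)$.

\noindent\emph{Proof}: For $\gamma\in\Z$, let $W_\gamma=\{x\in W:v(x)>\gamma\}$. The map $x\mapsto(x_i)_{i\leq\gamma}$ induces a $k$-linear embedding of $W/W_\gamma$ in $\bigoplus_{i\leq\gamma}V$. Therefore the equation
\begin{equation}\label{eq:tensor}
\sum_{l=1}^r(x^l+W_\gamma)\otimes(y^l+W_{-\gamma})=0\quad\text{in }(W/W_\gamma)\otimes_k(W/W_{-\gamma})
\end{equation}
holds if and only if $\sum_lx^l_i\otimes y^l_j=0$ whenever $i\leq\gamma$ and $j\leq-\gamma$. The union of these regions, as $\gamma$ varies, is $\{(i,j):i+j\leq0\}$. So $\sum_l\beta(x^l,y^l)=0$ if and only if \eqref{eq:tensor} holds for every $\gamma\in\Z$.

Next, \eqref{eq:tensor} is equivalent to the existence of an $r\times r$ matrix $(c_{lm})$ over $k$ such that
\[
y^l-\sum_mc_{lm}y^m\in W_{-\gamma}\ \text{ for all }l,\qquad\sum_lc_{lm}x^l\in W_\gamma\ \text{ for all }m.
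\]
These conditions imply \eqref{eq:tensor} by bilinearity. Conversely, assume \eqref{eq:tensor}. Choose a maximal $k$-independent subfamily of the cosets $y^m+W_{-\gamma}$, and let $(c_{lm})$ express all the cosets in terms of it, with $c_{lm}=0$ for the remaining indices $m$. The first condition holds by construction, and the second follows from independence. The existence of such a matrix is first-order, uniformly in $\gamma$.\claimdone{2}\medskip

By Claim 1, $Y_0$ embeds in $Y=(D\otimes_{k\Delta}Y_0)\oplus D^{(\omega)}$. So we may view $\beta$ as a map to $Y$, and $(a)$ and $(b)$ remain true.

The structure $(B,W)$ is NIP by Corollary \ref{cor:valued}. To prove $(c)$, we apply Corollary \ref{cor:trivial} with $(B,W)$ in place of $B$, and with $X=W\times W$ and $f=\beta$. The span of the image of $\beta$ has infinite codimension. Moreover, $cgt^n\beta(x,y)=\beta(cgt^nx,gt^{-n}y)$ for $c\in k$, and so the required relations are definable by Claim 2.
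\end{proof}

\subsection{The groups}

We define NIP structures $B_d$, in countable languages, and $\emptyset$-definable torsion-free groups $G_d$ with $\dl(G_d)\leq2d-1$.

Let $B_1$ be the disjoint union of the field $k=\mathbb{C}$ and $(\Z,+,<,1)$, and let $G_1=\Z$. Given $B_d$ and $G_d$, apply Proposition \ref{prop:pair} with $B=B_d$ and $\Gamma=G_d$. Set
\[
B_{d+1}=(B_d,W,Y)\quad\text{and}\quad G_{d+1}=\Heis(\beta)\rtimes(G_d\times\Z),
\]
where the action is
\[
gt^n\cdot(x,y,z)=(gt^nx,\,gt^{-n}y,\,gt^nz).
\]
This is an action by automorphisms, by Proposition \ref{prop:pair}$(a)$. Since $k$ has characteristic $0$, the groups $W$ and $Y$ are torsion-free, and hence so is $G_{d+1}$. We also have $\dl(G_{d+1})\leq\dl(G_d)+2$. We view $G_d$ as a subgroup of $G_{d+1}$. Whenever we discuss $G_{d+1}$, the symbols $W$, $\beta$, and $t$ refer to this step of the construction.

Let $B_\infty$ be the many-sorted union of the $B_d$. Each formula involves only finitely many stages, and so $B_\infty$ is NIP. Fix an $\aleph_1$-saturated $M\succeq B_\infty$. Note that Proposition \ref{prop:pair}$(b)$ is first-order, and thus holds in $M$.

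\begin{lemma}\label{lem:length}
Suppose $H\leq G_{d+1}(M)$ and $\dl(H\cap G_d(M))\geq\ell\geq1$.
\begin{enumerate}[$(a)$]
\item If $H$ contains $(x,0,0)$ with $x\neq0$, then $\dl(H)\geq\ell+1$.
\item If $H$ contains $(x,0,0)$ and $(0,y,0)$ with $v(x)+v(y)\leq0$, then $\dl(H)\geq\ell+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $g\neq1$ in $(H\cap G_d(M))^{(\ell-1)}$. Then $g\in H^{(i)}$ for all $i<\ell$. Let $p=(g-1)^\ell$ in the group algebra. By $\ell$ applications of \eqref{eq:comm}, if $(x,0,0)\in H$ then $(px,0,0)\in H^{(\ell)}$, and if $(0,y,0)\in H$ then $(0,py,0)\in H^{(\ell)}$. Since $g\neq1$ and $\nu(g)=0$, we have $v(p)=0$. So $v(px)=v(x)$ and $v(py)=v(y)$.

Part $(a)$. Here $px\neq0$, and so $H^{(\ell)}$ is nontrivial.

Part $(b)$. Here $\beta(px,py)\neq0$ by Proposition \ref{prop:pair}$(b)$, and so $H^{(\ell)}$ is not abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$]
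Let $S_1$ be the group of standard integers in $G_1(M)$. Given $S_d$, use saturation to choose a nonzero $\epsilon\in W(M)$ with $v(\epsilon)>n$ for all $n\in\N$. Set
\[
a=(\epsilon,0,0),\qquad b=(0,\epsilon,0),\qquad S_{d+1}=\langle S_d,t,a,b\rangle\leq G_{d+1}(M).
\]
Each $S_d$ is finitely generated. We prove $(i)$ and $(iii)$ by induction on $d$. Both are clear when $d=1$.

Part $(i)$. Let
\[
I=\{x\in W(M):v(x)>n\text{ for all }n\in\N\}.
\]
This additive subgroup is invariant under $G_d(M)$ and $t^{\pm1}$, and $\beta$ vanishes on $I\times I$. So $A=I\times I\times\{0\}$ is an abelian subgroup of $G_{d+1}(M)$, and
\[
S_{d+1}\leq A\rtimes(S_d\times\langle t\rangle),
\]
where $\langle t\rangle$ consists of the standard powers of $t$. Since $\dl(S_d)=d$, this gives $\dl(S_{d+1})\leq d+1$. The reverse inequality follows from Lemma \ref{lem:length}$(a)$.

Part $(iii)$. Suppose $M'\succeq M$ and $H\leq G_{d+1}(M')$ is definable, with $H\cap S_{d+1}$ of finite index in $S_{d+1}$. Set $H_0=H\cap G_{d+1}(M)$. The definable group $H\cap G_d(M')$ meets $S_d$ in a subgroup of finite index. So, by induction,
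\[
\dl(H_0\cap G_d(M))=2d-1.
\]

Choose a standard integer $m\geq1$ such that $t^m,a^m,b^m\in H$. In $B_\infty$, any subgroup of $G_{d+1}$ containing $t^m$ contains $t^{mn}$ for all $n\in\Z$. This is first-order for each definable family of subgroups. Hence $H$ contains $t^{mn}$ for every $n\in\Z(M')$.

Take $n=-2v(\epsilon)$, which lies in $\Z(M)$. Then $H_0$ contains
\[
t^{mn}a^mt^{-mn}=(x,0,0)\quad\text{and}\quad b^m=(0,y,0),
\]
where $x=mt^{mn}\epsilon$ and $y=m\epsilon$. Since $m$ is nonzero in $k$, we have
\[
v(x)+v(y)=mn+2v(\epsilon)=2(1-m)v(\epsilon)\leq0.
\]
So $\dl(H_0)\geq2d+1$ by Lemma \ref{lem:length}$(b)$. Equality holds because $\dl(G_{d+1})\leq2d+1$.

Part $(ii)$. Any envelope of $S_d$ has derived length at least $2d-1$ by $(iii)$. It has derived length at most $2d-1$ since this bound on $G_d$ is first-order.
\end{proof}

\end{document}
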